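\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\INS}{\mathrm{INS}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Optimal Communication in Parallel Tempering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Parallel tempering alternates local moves with a step that permutes replicas among temperatures. We determine how much can be gained by the design of this step. For every target, ladder and positive reversible local kernel, no exact scheme has more than twice the round trip rate of infinite swapping, or less than half its asymptotic variance. This includes nonreversible schemes, auxiliary variables and arbitrary permutations. As a consequence, the best round trip rate per replica is of order $\Lambda^{-2}$, where $\Lambda$ is the communication barrier, so that no scheme makes tempering ballistic. In the standard high dimensional limit the best rate per replica is $(2+o(1))/L^2$, where $L$ is the thermodynamic length. It is attained by a simple new scheme, and is about $4.2$ times the rate of optimally tuned nonreversible parallel tempering.
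\end{abstract}

\section{Introduction}

This paper asks how far parallel tempering can be improved by redesigning the exchange of replicas, and gives a sharp answer. The algorithm \cite{geyer,huknem} runs $K$ replicas on a ladder of distributions that joins an easy reference to the target. In each iteration the replicas first move locally (\emph{exploration}) and are then permuted (\emph{communication}). The usual figure of merit is the \emph{round trip rate} $\tau$, the number of trips between reference and target completed per iteration.

Many communication rules have been proposed. They include random and deterministic even--odd swaps \cite{okabe,ling}, swaps among all pairs \cite{bren}, irreversible walks on permutations \cite{itoh}, and infinite swapping (INS), which puts the permutation in equilibrium at every step \cite{plat,dlpd,chod}. The best understood is the nonreversible deterministic even--odd rule (DEO). Syed, Bouchard-C\^ot\'e, Deligiannidis and Doucet \cite{sbdd} proved that, with efficient exploration, its rate tends to $1/(2+2\Lambda)$ as the ladder is refined, where $\Lambda$ is a quantity they call the global communication barrier. A large budget is then best spent on several copies with about $2\Lambda$ temperatures each, which gives $\tau\approx K/(8\Lambda^2)$. Roberts and Rosenthal \cite{robros} found that in high dimension the gain from this form of nonreversibility is about $42\%$.

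These results concern particular rules, and leave open whether another rule does essentially better. There is reason to hope so. A replica has to travel a distance of order $\Lambda$, and on a path a nonreversible lift reduces the crossing time from the square of the length to the length \cite{dhn,clp}. The analogous gain here would be a rate of order $K/\Lambda$. We know of no earlier bound, valid for all rules, that excludes it.

We prove that no such gain is possible, and identify the optimum.
\begin{enumerate}
\item On any ladder, no scheme improves on INS by more than a factor of two, in round trip rate or in variance (Theorem \ref{thm:main}). Efficient exploration is not assumed.
\item On any linear annealing path with $\Lambda>17$, every scheme and ladder satisfy $\tau\le 450K/(\Lambda-17)^2$. The order $K/\Lambda^2$ is attained (Theorem \ref{thm:barrier}).
\item For product measures in high dimension, the supremum of $\tau/K$ over all schemes and ladders is $(2+o(1))/L^2$. An explicit scheme attains it, and the factor two in (1) is sharp (Theorem \ref{thm:sharp}).
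\end{enumerate}

The paper is arranged as follows. Section \ref{sec:form} defines the class of schemes, and Section \ref{sec:perf} proves the three results. Section \ref{sec:ext} weakens the assumption on the local moves. Section \ref{sec:ex} contains examples, one of which shows that this assumption cannot simply be dropped. Section \ref{sec:rel} compares our results and methods with earlier ones. Two supporting lemmas are proved in the Appendix.

\section{Problem Formulation and Definition of the Schemes}\label{sec:form}

\subsection{Problems of interest}

Let $\pi_1,\dots,\pi_K$ be probability measures on a Polish space $\mathcal X$, with densities $p_1,\dots,p_K$ relative to a $\sigma$-finite measure $\gamma$, and let $\pi=\pi_1\times\cdots\times\pi_K$. We call the indices \emph{rungs} and the list a \emph{ladder}. The rungs are partitioned into sets $H$, $T$ and $D$, with $H$ and $T$ nonempty. Those in $H$ carry the reference measure $\pi_{\rm ref}$, and those in $T$ carry the target $\pi_{\rm tar}$. Repetitions are allowed, so several copies of the algorithm run side by side count as one ladder.

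Exploration applies a Markov kernel $M_k$ at each rung $k$, independently. We write $M=M_1\otimes\cdots\otimes M_K$.

\begin{condition}\label{con:pos}
Each $M_k$ is reversible with respect to $\pi_k$ and is a positive semidefinite operator on $L^2(\pi_k)$.
\end{condition}

The condition holds for random scan Gibbs samplers, for reversible diffusions run for a fixed time, and for the square or the lazy version of any reversible kernel. It implies that $M$ is self-adjoint with $0\le M\le I$, and that
\[
\mathcal E_k(g):=\ip{g}{(I-M_k)g}_{L^2(\pi_k)}\le\Var_{\pi_k}(g).
\]
We say that exploration is \emph{perfect} if $M_k(x,\cdot)=\pi_k$ for all $x$ and $k$. This is the idealization under which schemes are usually compared. It will be used only for lower bounds on $\tau$.

\begin{example}\label{ex:linear}
Let $\gamma=\pi_{\rm ref}$, and let $V:\mathcal X\to\mathbb R$ be measurable with $\int e^Vd\gamma<\infty$. The \emph{linear path} is
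\[
\mu_\beta(dx)=e^{\beta V(x)-z(\beta)}\gamma(dx),\qquad z(\beta)=\log\int e^{\beta V}d\gamma,\qquad \beta\in[0,1].
\]
A ladder on this path consists of measures $\mu_{\beta_k}$, with $\beta_k=0$ on $H$ and $\beta_k=1$ on $T$. The communication barrier of \cite{sbdd} is
\[
\Lambda=\int_0^1\lambda(\beta)\,d\beta,\qquad \lambda(\beta)=\tfrac12E|V(X)-V(X')|,
\]
where $X,X'$ are independent with law $\mu_\beta$. With $X\sim\mu_\beta$, the triangle and Jensen inequalities give
\begin{equation}\label{eq:lambda}
\lambda(\beta)\le E|V(X)-EV(X)|=\int\big|\partial_\beta e^{\beta V-z(\beta)}\big|\,d\gamma\le2\lambda(\beta),\qquad 0<\beta<1.
\end{equation}
\end{example}

\subsection{Communication schemes}

Let $\Sigma_K$ be the symmetric group. For $\mathbf x\in\mathcal X^K$ and $\sigma\in\Sigma_K$ put $\mathbf x_\sigma=(x_{\sigma(1)},\dots,x_{\sigma(K)})$.

\begin{definition}\label{def:scheme}
A \emph{scheme} consists of a probability measure $\nu$ on a Polish space $\mathcal A$ and a Markov kernel $Q$ from $\mathcal X^K\times\mathcal A$ to $\Sigma_K\times\mathcal A$ that is exact in the following sense. If $(\mathbf X,A)$ has law $\pi\times\nu$ and $(\sigma,A')$ is drawn from $Q(\mathbf X,A;\cdot)$, then $(\mathbf X_\sigma,A')$ has law $\pi\times\nu$.
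\end{definition}

Detailed balance is not required. The auxiliary variable may hold a parity bit as in DEO, a position in a periodic schedule, directions of travel, or labels of replicas. Any number of rounds of swaps may be combined into one scheme.

\begin{remark}
Invariance of $\pi\times\nu$ is what guarantees that the algorithm is correct for every choice of invariant local kernels. Adaptive rules that lack this invariance are not covered by our results.
\end{remark}

The INS scheme has no auxiliary variable. It selects $\sigma$ with probability $\rho(\mathbf x_\sigma)$, where
\[
\rho(\mathbf x)=\frac{p(\mathbf x)}{\sum_{\sigma\in\Sigma_K}p(\mathbf x_\sigma)},\qquad p(\mathbf x)=\prod_{k=1}^Kp_k(x_k),
\]
and $0/0=0$. These are the weights of \cite{dlpd}. Their use for independent samples, and the change of variables in the proof of Lemma \ref{lem:basic}, appear in \cite{dws}.

To follow one replica we record its rung $j$, which communication sends to $\sigma^{-1}(j)$. Let $\mu$ be the product of $\pi$, the uniform law on $\{1,\dots,K\}$, and $\nu$. From now on, inner products and norms without subscripts refer to $L^2(\mu)$. Let $C$ be the Markov operator of the move
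\[
(\mathbf x,j,a)\longmapsto(\mathbf x_\sigma,\sigma^{-1}(j),a').
\]
The operator $M$ acts on $\mathbf x$ only. It therefore commutes with multiplication by $1_H$, $1_T$ and $1_D$, which we regard as functions of $j$.

Let $\mathcal N$ be the space of functions $G(\mathbf x,j)$ in $L^2(\mu)$ with $G(\mathbf x_\sigma,\sigma^{-1}(j))=G(\mathbf x,j)$ for all $\sigma$. These are the quantities that no scheme can change. Examples are $g(x_j)$ and $\sum_kg(x_k)$.

\begin{lemma}\label{lem:basic}
For every scheme, $C$ preserves $\mu$, and
\begin{equation}\label{eq:basic}
\|Ch\|\le\|h\|,\qquad \ip{G}{Ch}=\ip Gh\qquad\text{for } h\in L^2(\mu),\ G\in\mathcal N.
\end{equation}
INS is a scheme, and its operator $C$ is the orthogonal projection $\Pi$ onto $\mathcal N$.
\end{lemma}

\begin{proof}
Let $Z=(\mathbf X,J,A)$ have law $\mu$, and let $Z'$ be the state after communication. Given $(\mathbf X,A,\sigma,A')$, the rung $J$ is uniform, and hence so is $\sigma^{-1}(J)$. Thus $Z'$ has law $\mu$, and $C$ is a contraction by Jensen's inequality. Since $G(Z')=G(Z)$,
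\[
\ip G{Ch}=E[G(Z)h(Z')]=E[G(Z')h(Z')]=\ip Gh .
\]

For INS the operator is $\Pi h(\mathbf x,j)=\sum_\sigma\rho(\mathbf x_\sigma)h(\mathbf x_\sigma,\sigma^{-1}(j))$. It takes values in $\mathcal N$ and fixes every element of $\mathcal N$. Moreover
\[
\ip f{\Pi h}=\frac1K\sum_{j,\sigma}\int\frac{p(\mathbf x)p(\mathbf x_\sigma)}{\sum_{\sigma'}p(\mathbf x_{\sigma'})}\,f(\mathbf x,j)\,h(\mathbf x_\sigma,\sigma^{-1}(j))\,\gamma^K(d\mathbf x).
\]
Substituting $(\mathbf x_\sigma,\sigma^{-1}(j),\sigma^{-1})$ for $(\mathbf x,j,\sigma)$ exchanges the roles of $f$ and $h$. Hence $\Pi$ is self-adjoint. As $\Pi1=1$, it preserves $\mu$.
\end{proof}

\section{Analysis of Performance}\label{sec:perf}

Let $(\mathbf X_n,J_n,A_n)$ be the stationary chain in which each iteration consists of exploration followed by communication. Its transition operator is $MC$. Every passage of a replica from $H$ to $T$ begins with exactly one last visit to $H$, and passages in the two directions alternate. The round trip rate, summed over the $K$ replicas, is therefore
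\[
\tau(Q)=K\,P\big(J_0\in H,\text{ and after time $0$ the process $J$ enters $T$ before $H$}\big).
\]
One iteration costs $K$ local moves, so the efficiency is $\tau(Q)/K$.

Our second measure of performance is the variance of time averages. For $f\in L^2(\pi)$ with mean zero and $\alpha\in(0,1)$, put
\[
v_\alpha(f;Q)=\|f\|^2+2\sum_{n\ge1}\alpha^nE[f(\mathbf X_0)f(\mathbf X_n)].
\]
When the covariances are summable, $v_\alpha$ converges to the asymptotic variance as $\alpha\uparrow1$. Note that $\Pi f(\mathbf x)=\sum_\sigma\rho(\mathbf x_\sigma)f(\mathbf x_\sigma)$ is the weighted estimator that is used with INS.

A heuristic explains the factor two. Suppose that the rungs fill a long interval uniformly, that rung $s$ carries the law $N(s,1)$, and that exploration is perfect. A replica at rung $s_n$ draws a state $x_n$ and is then moved to $s_{n+1}$, so
\[
s_n-s_0=\sum_{i<n}(x_i-s_i)+\sum_{i<n}(s_{i+1}-x_i).
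\]
The terms of the first sum are independent standard normals. By exactness the same description applies to the time reversed chain, so the terms of the second sum are also independent standard normals, whatever the scheme. The displacement thus has variance at most $4n$. Under INS the two sums are independent and the variance is $2n$. The value $4n$ requires the two sums to coincide, that is, the \emph{reflection} $s_{n+1}=2x_n-s_n$.

\subsection{Comparison with infinite swapping}

Fix a scheme. Let $h(\mathbf x,j,a)$ be the probability that the chain started at $(\mathbf x,j,a)$ visits $T$ before $H$, with time $0$ included. Set
\[
u=Ch,\qquad\kappa=\tau(Q)/K.
\]
The next lemma contains all that we need to know about the scheme. Its proof follows that of the theorem.

\begin{lemma}\label{lem:key}
Suppose only that $M$ preserves $\pi$. Then for every $G\in\mathcal N$,
\begin{equation}\label{eq:identity}
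\kappa=\ip{1_HG}{u}+\ip{1_T(1-G)}{1-u}+\ip{1_DG}{(I-M)u}.
\end{equation}
Moreover
\begin{equation}\label{eq:energy}
\|1_Hu\|^2+\|1_T(1-u)\|^2+\|1_Du\|^2-\|1_DMu\|^2\le2\kappa .
\end{equation}
\end{lemma}

For $G\in L^2(\mu)$ define
\[
\mathcal R(G)=\|1_HG\|^2+\|1_T(1-G)\|^2+\ip{1_DG}{(I-M)G}.
\]

\begin{theorem}\label{thm:main}
Assume Condition \ref{con:pos}, and let $Q$ be any scheme.
\begin{enumerate}
\item[(a)] We have $\tau(\INS)=K\min_{G\in\mathcal N}\mathcal R(G)$, and
\[
\tau(Q)\le2\,\tau(\INS).
\]
\item[(b)] For $f\in L^2(\pi)$ with mean zero and $\alpha\in(0,1)$,
\[
v_\alpha(f;Q)\ \ge\ \sup_{0\neq G\in\mathcal N}\frac{\ip Gf^2}{\ip G{(I-\alpha M)G}}\ =\ \frac{v_\alpha(\Pi f;\INS)+\|\Pi f\|^2}{2}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Nothing is assumed about the geometry of the target or the speed of the local kernels. In particular, whenever INS is exponentially slow by either measure, so is every other scheme on that ladder.
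\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) The operator $1_D(I-M)$ is positive semidefinite. The Cauchy--Schwarz inequality applied to \eqref{eq:identity} thus gives
\begin{equation}\label{eq:cs}
\kappa^2\le\mathcal R(G)\,\mathcal R(u),\qquad G\in\mathcal N.
\end{equation}
Since $0\le M\le I$ we have $I-M\le I-M^2$, and so
\[
\ip{1_Du}{(I-M)u}\le\|1_Du\|^2-\|1_DMu\|^2.
\]
Hence $\mathcal R(u)\le2\kappa$ by \eqref{eq:energy}, and \eqref{eq:cs} yields $\kappa\le2\mathcal R(G)$ for all $G\in\mathcal N$.

For INS the function $u=\Pi h$ itself lies in $\mathcal N$. Choosing $G=u$ in \eqref{eq:identity} gives $\kappa=\mathcal R(u)$, and then \eqref{eq:cs} gives $\kappa\le\mathcal R(G)$ for all $G\in\mathcal N$. Functions in $\mathcal N$ do not depend on the auxiliary variable, so $\min_{\mathcal N}\mathcal R$ is the same for all schemes. This proves (a).

(b) Let $\phi=\sum_{n\ge0}(\alpha MC)^nf$ and $w=C\phi$, so that $\phi=f+\alpha Mw$. By the first part of \eqref{eq:basic},
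\begin{align*}
v_\alpha(f;Q)&=2\ip f\phi-\|f\|^2=\|\phi\|^2-\|\phi-f\|^2\\
&\ge\|w\|^2-\alpha^2\|Mw\|^2\ge\ip w{(I-\alpha M)w}.
\end{align*}
By the second part, $\ip Gw=\ip G\phi$ for $G\in\mathcal N$. This is the same as $\ip Gf=\ip G{(I-\alpha M)w}$. The Cauchy--Schwarz inequality now gives
\[
\ip Gf^2\le\ip G{(I-\alpha M)G}\,v_\alpha(f;Q).
\]

It remains to evaluate the supremum, which does not involve the scheme. For $G\in\mathcal N$ we may replace $f$ by $\Pi f$ and $M$ by $\Pi M\Pi$. The supremum is therefore
\[
\ip{\Pi f}{(I-\alpha\Pi M\Pi)^{-1}\Pi f}=\sum_{n\ge0}\alpha^n\ip{\Pi f}{(M\Pi)^n\Pi f}=\frac{v_\alpha(\Pi f;\INS)+\|\Pi f\|^2}{2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
By the Markov property,
\begin{equation}\label{eq:h}
h=1_T+1_DMu,\qquad\kappa=\ip{1_H}{Mu}=\ip{1_H}u.
\end{equation}
Both $C$ and $M$ preserve $\mu$, and $M$ commutes with $1_D$. Thus $\ip1u=\ip1h=\|1_T\|^2+\ip{1_D}u$, which rearranges to
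\begin{equation}\label{eq:flux}
\kappa=\ip{1_T}{1-u}.
\end{equation}
By \eqref{eq:basic} and \eqref{eq:h},
\[
0=\ip G{u-h}=\ip{1_HG}u-\ip{1_TG}{1-u}+\ip{1_DG}{(I-M)u}.
\]
Adding \eqref{eq:flux} gives \eqref{eq:identity}.

Next, $(1-u)^2=u^2-1+2(1-u)$. By \eqref{eq:flux} and \eqref{eq:h}, the left side of \eqref{eq:energy} therefore equals
\[
\|u\|^2-\|1_T\|^2+2\kappa-\|1_DMu\|^2=\|u\|^2-\|h\|^2+2\kappa.
\]
This is at most $2\kappa$ because $\|u\|\le\|h\|$.
\end{proof}

\subsection{The communication barrier}

The variational formula converts any statistic that distinguishes the target from the reference into a bound on all schemes.

\begin{theorem}\label{thm:speed}
Assume Condition \ref{con:pos}. Let $g\in\bigcap_kL^2(\pi_k)$, and suppose that $\Delta=\int g\,d\pi_{\rm tar}-\int g\,d\pi_{\rm ref}\ne0$. Then every scheme satisfies
\[
\tau(Q)\le\frac2{\Delta^2}\bigg[\sum_{k\in H\cup T}\Var_{\pi_k}(g)+\sum_{k\in D}\mathcal E_k(g)\bigg]\le\frac2{\Delta^2}\sum_{k=1}^K\Var_{\pi_k}(g).
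\]
For INS the factor $2$ can be replaced by $1$.
\end{theorem}

\begin{proof}
The function $G(\mathbf x,j)=(g(x_j)-\int g\,d\pi_{\rm ref})/\Delta$ lies in $\mathcal N$, and $K\Delta^2\mathcal R(G)$ is the expression in brackets. Apply Theorem \ref{thm:main}(a).
\end{proof}

Every linear path admits a good statistic. The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:stat}
In the setting of Example \ref{ex:linear}, $\Lambda$ is finite. There is a bounded function $g$ with $\Var_{\mu_\beta}(g)\le25$ for all $\beta\in[0,1]$ and
\[
\int g\,d\mu_1-\int g\,d\mu_0\ge\frac{\Lambda-17}{3}.
\]
\end{lemma}

For lower bounds we use ladders with \emph{levels} $0=\beta_0\le\dots\le\beta_n=1$ and $r$ rungs at each level. Here $H$ is level $0$ and $T$ is level $n$. Suppose that exploration is perfect, and that the scheme has no auxiliary variable, treats the rungs of a level symmetrically, and performs only disjoint swaps. Then the level of the tagged replica is a Markov chain. Its transition matrix $P(i,i')$ is symmetric, since each swap moves one replica in each direction. If $h(i)$ is its probability of reaching $n$ before $0$, the usual formula for the capacity of a reversible chain reads
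\begin{equation}\label{eq:cap}
\frac{\tau}{K}=\frac1{n+1}\sum_{i<i'}P(i,i')\,\big(h(i')-h(i)\big)^2,\qquad h(0)=0,\quad h(n)=1.
\end{equation}

\begin{theorem}\label{thm:barrier}
Consider a linear path with barrier $\Lambda$. If $\Lambda>17$ and Condition \ref{con:pos} holds, then every ladder and every scheme satisfy
\[
\frac{\tau(Q)}K\le\frac{450}{(\Lambda-17)^2}.
\]
For any $\Lambda$, if exploration is perfect, then some ladder and scheme satisfy $\tau(Q)/K\ge1/(16(2\Lambda+1)^2)$.
\end{theorem}

\begin{proof}
The upper bound follows from Theorem \ref{thm:speed} and Lemma \ref{lem:stat}.

For the lower bound take $r=1$ and $n=\max\{1,\lceil4\Lambda\rceil\}$, and choose the levels so that $\int\lambda=\Lambda/n$ between neighbors. Toss a fair coin, and attempt Metropolis swaps on all even or all odd neighboring pairs accordingly. A swap between $\beta$ and $\beta'$ is rejected with probability equal to the total variation distance between $\mu_\beta\times\mu_{\beta'}$ and $\mu_{\beta'}\times\mu_\beta$. This is at most the $L^1$ distance between the densities of $\mu_\beta$ and $\mu_{\beta'}$, which by \eqref{eq:lambda} is at most $2\Lambda/n\le1/2$. Hence $P(i-1,i)\ge1/4$. By \eqref{eq:cap} and the Cauchy--Schwarz inequality, $\tau/K\ge1/(4n(n+1))$. Finally, $n+1\le4\Lambda+2$.
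\end{proof}

\subsection{The optimal scheme in high dimension}

We now work in the scaling limit of \cite{arr,robros}. Take a linear path for which $V$ is not almost surely constant and $z$ is finite on an open interval containing $[0,1]$. Consider the product measures $\mu_\beta^{\otimes d}$. They form a linear path with $V_d(x)=V(x^1)+\dots+V(x^d)$. Set
\[
m(\beta)=z'(\beta),\qquad s(\beta)=\sqrt{z''(\beta)},\qquad\ell(\beta)=\int_0^\beta s(t)\,dt.
\]
The \emph{thermodynamic length} is $L_d=\sqrt d\,\ell(1)$. By the central limit theorem, the barrier is asymptotic to $L_d/\sqrt\pi$.

Define $\psi$ on $[m(0),m(1)]$ by $\psi(m(\beta))=\ell(\beta)$, so that $\psi'(m(\beta))=1/s(\beta)$. Extend it to a $C^1$ function on $\mathbb R$ that is affine on each side of this interval. Then $\psi'$ is Lipschitz and lies between two positive constants. Let
\[
g_d(x)=\sqrt d\,\psi\big(V_d(x)/d\big).
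\]
This statistic estimates the position of a replica along the path with unit variance. The next lemma, proved in the Appendix, makes this precise.

\begin{lemma}\label{lem:clt}
Under $\mu_\beta^{\otimes d}$, the mean, the variance and the distribution function of $g_d-\sqrt d\,\ell(\beta)$ converge to those of $N(0,1)$ as $d\to\infty$. The convergence is uniform in $\beta\in[0,1]$.
\end{lemma}

\begin{definition}[Reflection scheme]\label{def:refl}
Fix $\delta>0$ and $r\in\mathbb N$. Let $n=\lceil L_d/\delta\rceil$ and $\delta_d=L_d/n$. Place $r$ rungs at each of the levels $\beta_0,\dots,\beta_n$ defined by $\sqrt d\,\ell(\beta_i)=i\delta_d$. Define the bins
\[
B_c=\{x:\ c-\tfrac12\le2g_d(x)/\delta_d<c+\tfrac12\},\qquad c\in\mathbb Z.
\]
For each pair of levels $i<i'$, take the rungs of level $i$ and the rungs of level $i'$ whose states lie in $B_{i+i'}$. Choose uniformly a matching of maximal size between these two sets. Independently for each matched pair, with states $x$ at level $i$ and $y$ at level $i'$, swap with probability
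\begin{equation}\label{eq:acc}
\min\big\{1,\ \exp\big[(\beta_{i'}-\beta_i)(V_d(x)-V_d(y))\big]\big\}.
\end{equation}
\end{definition}

A rung at level $i$ with state in $B_c$ can be matched only to level $c-i$, so the pairs are disjoint. To verify exactness, condition on the bin of the state at every rung. The swaps do not change this information, and the matching depends on nothing else. The conditional law of $\mathbf X$ is a product of restricted measures, and the two rungs of a matched pair are restricted to the same bin. Each Metropolis swap \eqref{eq:acc} therefore preserves the conditional law.

\begin{theorem}\label{thm:sharp}
Under Condition \ref{con:pos}, uniformly over ladders, local kernels and schemes,
\[
\frac{\tau(Q)}K\le\frac{2+o(1)}{L_d^2},\qquad\frac{\tau(\INS)}K\le\frac{1+o(1)}{L_d^2}\qquad\text{as }d\to\infty.
\]
Conversely, let exploration be perfect and let $\epsilon>0$. There are $\delta$ and $r$, depending only on $\epsilon$, for which the reflection scheme satisfies
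\[
\liminf_{d\to\infty}L_d^2\,\tau/K\ge2-\epsilon.
\]
Consequently, with perfect exploration, the supremum of $L_d^2\tau/K$ over all ladders and schemes tends to $2$, and the supremum over all ladders for INS tends to $1$. The constant in Theorem \ref{thm:main}(a) cannot be reduced.
\end{theorem}

\begin{remark}
The reflection scheme uses $K=O(L_d)$ replicas, the same order as DEO. It needs only the numbers $V_d(x_k)$, and involves no sum over $K!$ permutations. Errors in $m$ and $\ell$ affect its efficiency but not its exactness. The theorem is asymptotic, and we make no claim about how large $r$ must be in practice.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The upper bounds follow from Theorem \ref{thm:speed} with $g=g_d$. Indeed, by Lemma \ref{lem:clt}, every variance is $1+o(1)$ and $\Delta=L_d+o(1)$.

For the converse, fix $\delta$, $r$ and an integer $R$. Below, $1\le l\le R$, and all error terms are uniform in the level $i$. Let $\xi$ be standard normal, and set
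\[
w_l=P\big(l-\tfrac12\le2\xi/\delta<l+\tfrac12\big).
\]

We first bound $P(i,i+l)$ from below. Since $\delta_d\to\delta$, Lemma \ref{lem:clt} shows that a state at level $i$ lies in $B_{2i+l}$ with probability $w_l+o(1)$. By the symmetry of $\xi$, the same is true at level $i+l$. The numbers $U$ and $U'$ of such states at the two levels are binomial, with standard deviations at most $\sqrt r/2$. The expected number of matched pairs is thus
\[
E\min\{U,U'\}\ge\min\{EU,EU'\}-\sqrt r=r\big(w_l-r^{-1/2}-o(1)\big).
\]
If $x,y\in B_{2i+l}$, then $g_d(x)$ and $g_d(y)$ are within $O(1)$ of $\sqrt d\,\ell(\beta_i)$ and within $\delta_d/2$ of each other. Hence $V_d(x)/d$ and $V_d(y)/d$ are within $O(d^{-1/2})$ of $m(\beta_i)$. Between these points $\psi'=(1+o(1))/s(\beta_i)$, so
\[
|V_d(x)-V_d(y)|\le(1+o(1))\sqrt d\,s(\beta_i)\,\frac\delta2 .
\]
Also $\beta_{i+l}-\beta_i=(1+o(1))\,l\delta/(\sqrt d\,s(\beta_i))$. The probability \eqref{eq:acc} is therefore at least $e^{-l\delta^2/2}-o(1)$, and
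\begin{equation}\label{eq:cl}
P(i,i+l)\ge c_l-o(1),\qquad c_l:=\big(w_l-r^{-1/2}\big)_+\,e^{-l\delta^2/2}.
\end{equation}

Next we apply \eqref{eq:cap}. Take $r$ large enough that $c_1>0$. By the upper bound already proved, the sum in \eqref{eq:cap} is $O(n/L_d^2)=o(1)$. Hence $\sum_i(h(i+1)-h(i))^2\to0$. It follows that $h\to0$ on the first $R$ levels and $h\to1$ on the last $R$ levels. By telescoping,
\[
\sum_{i=0}^{n-l}\big(h(i+l)-h(i)\big)=\sum_{i=n-l+1}^nh(i)-\sum_{i=0}^{l-1}h(i)=l-o(1).
\]
The Cauchy--Schwarz inequality gives $\sum_i(h(i+l)-h(i))^2\ge(l^2-o(1))/n$. Insert this and \eqref{eq:cl} into \eqref{eq:cap}, and use $n\sim L_d/\delta$. We obtain
\[
\liminf_{d\to\infty}L_d^2\,\frac\tau K\ge\sum_{l=1}^Rc_l\,(l\delta)^2.
\]

As $r,R\to\infty$, the right side increases to $E[Y_\delta^2e^{-\delta Y_\delta/2}1_{\{Y_\delta>0\}}]$, where $Y_\delta$ is $2\xi$ rounded to the nearest multiple of $\delta$. As $\delta\to0$, this tends to $E[4\xi^21_{\{\xi>0\}}]=2$. This proves the lower bound.

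On the same ladder, Theorem \ref{thm:main}(a) gives $\liminf L_d^2\tau(\INS)/K\ge1-\epsilon/2$. The remaining assertions follow by comparison with the upper bounds.
\end{proof}

\section{Extensions}\label{sec:ext}

Condition \ref{con:pos} excludes nonreversible local kernels, and reversible ones with negative spectrum. The bounds in terms of $\Lambda$ and $L_d$ extend to many of these, at the cost of a constant.

\begin{theorem}\label{thm:ext}
Suppose that each $M_k$ preserves $\pi_k$, and that for some $\eta\ge1$
\begin{equation}\label{eq:eta}
\|(I-M_k)w\|_{L^2(\pi_k)}^2\le\eta\big(\|w\|_{L^2(\pi_k)}^2-\|M_kw\|_{L^2(\pi_k)}^2\big)\qquad\text{for all }k,\ w.
\end{equation}
Then, with $g$ and $\Delta$ as in Theorem \ref{thm:speed}, every scheme satisfies
\[
\tau(Q)\le\frac{2\eta}{\Delta^2}\sum_{k=1}^K\Var_{\pi_k}(g).
\]
In particular, the upper bounds on $\tau(Q)$ in Theorems \ref{thm:barrier} and \ref{thm:sharp} hold after multiplication by $\eta$.
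\end{theorem}

\begin{proof}
Take $G$ as in the proof of Theorem \ref{thm:speed}, and fix $k\in D$. Let $u_k=u(\cdot,k,\cdot)$, and let $w$ be its conditional expectation given $x_k$ under $\pi\times\nu$. Since $M$ is a product of invariant kernels, the conditional expectation of $Mu_k$ is $M_kw$, and $Mu_k-M_kw=M(u_k-w)$. By orthogonality and contractivity, with norms in $L^2(\pi\times\nu)$,
\[
\|w\|^2-\|M_kw\|^2\le\|u_k\|^2-\|Mu_k\|^2.
\]
The contribution of rung $k$ to the last term of \eqref{eq:identity} is $\ip g{(I-M_k)w}_{L^2(\pi_k)}/(K\Delta)$, because $(I-M_k)w$ has mean zero. For the same reason, \eqref{eq:eta} bounds it in absolute value by
\[
\frac{1}{K|\Delta|}\big(\eta\Var_{\pi_k}(g)\big)^{1/2}\big(\|u_k\|^2-\|Mu_k\|^2\big)^{1/2}.
\]
Now apply the Cauchy--Schwarz inequality to \eqref{eq:identity}, and use \eqref{eq:energy}. This gives $\kappa^2\le2\kappa\cdot\eta\sum_k\Var_{\pi_k}(g)/(K\Delta^2)$.
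\end{proof}

\begin{remark}
If $M_k$ is reversible with spectrum in $[-\theta,1]$, where $0\le\theta<1$, then \eqref{eq:eta} holds with $\eta=(1+\theta)/(1-\theta)$.

Suppose instead that $M_k=\theta I+(1-\theta)M_k'$, where $0<\theta\le1/2$ and $M_k'$ is any invariant kernel, reversible or not. Then
\[
\|M_kw\|^2\le\|w\|^2-\theta(1-\theta)\|(I-M_k')w\|^2,
\]
so \eqref{eq:eta} holds with $\eta=(1-\theta)/\theta$. Thus a fixed holding probability is enough to rule out ballistic motion.
\end{remark}

\section{Examples}\label{sec:ex}

\begin{example}
Let $\mu_\beta=N(\beta L,1)$, for which $\Lambda=L/\sqrt\pi$. Theorem \ref{thm:speed} with $g(x)=x$ gives the nonasymptotic bound $\tau/K\le2/L^2$ for every ladder and scheme.
\end{example}

\begin{example}
We compare the optimum in Theorem \ref{thm:sharp} with the standard schemes. Assume perfect exploration and one rung per level, and let $a_i$ be the acceptance probabilities between neighbors. By \cite{sbdd}, random even--odd swaps have $\tau=(2\sum_i1/a_i)^{-1}$, and DEO has $\tau=(2+2\sum_i(1-a_i)/a_i)^{-1}$.

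With levels at spacing $\delta$ as in Definition \ref{def:refl}, $a_i$ tends to $a=2\Phi(-\delta/\sqrt2)$, where $\Phi$ is the standard normal distribution function. The limits of $L_d^2\tau/K$ are then $\delta^2a/2$ and $\delta^2a/(2(1-a))$. Their numerical maxima occur at $a\approx0.234$ and $a\approx0.387$, the acceptance rates found in \cite{arr} and \cite{robros}. The resulting constants are as follows.
\begin{center}
\begin{tabular}{lc}
Scheme & Best limit of $L_d^2\tau/K$\\ \hline
Random even--odd swaps & $\approx0.33$\\
Deterministic even--odd swaps & $\approx0.47$\\
Infinite swapping & $1$\\
Reflection, and the supremum over all schemes & $2$
\end{tabular}
\end{center}
\end{example}

\begin{example}
A bottleneck that is present at every temperature cannot be removed by communication. Let rung $K$ carry the target, let $S\subset\mathcal X$ be measurable, and take $f(\mathbf x)=1_S(x_K)-\pi_K(S)$. Theorem \ref{thm:main}(b) with $G=\sum_k(1_S(x_k)-\pi_k(S))$ gives, for every scheme,
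\[
\liminf_{\alpha\uparrow1}v_\alpha(f;Q)\ge\frac{\pi_K(S)^2\,\pi_K(S^c)^2}{\sum_k\int_SM_k(x,S^c)\,\pi_k(dx)}.
\]
\end{example}

\begin{example}
Some assumption on exploration is necessary. Take levels $0,\dots,n$ with $r\ge4n^2$ rungs each, and let level $i$ carry the uniform law on $\{i,i+1\}$. Under Condition \ref{con:pos}, Theorem \ref{thm:speed} with $g(x)=x$ gives $\tau/K\le1/(2n^2)$.

Suppose instead that exploration always switches to the other state. This kernel is reversible and has eigenvalue $-1$. For each $i<n$, match uniformly as many rungs as possible of levels $i$ and $i+1$ that hold the state $i+1$, and swap them. This scheme is exact, since it leaves $\mathbf x$ unchanged.

With probability $r/(2K)$ the tagged replica starts at level $0$ in state $0$. It then climbs one level per iteration until it is left unmatched. At a given time and level, the probability that it holds the upper state and is unmatched is $E(U-U')_+/K\le\sqrt r/(2K)$, where $U$ and $U'$ are independent $\mathrm{Bin}(r,1/2)$ variables. Hence $\tau\ge r/2-n\sqrt r/2\ge r/4$, that is, $\tau/K\ge1/(4(n+1))$. So ballistic tempering is possible, but only with the help of antithetic local moves.
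\end{example}

\section{Relation to other results on tempering and lifting}\label{sec:rel}

The earlier optimality result closest to Theorem \ref{thm:main} is that of Dupuis, Liu, Plattner and Doll \cite{dlpd}. They show that the large deviation rate of the empirical measure increases with the frequency of reversible swaps, so that INS is best within that family. Theorem \ref{thm:sharp} shows that INS is not best among all schemes in discrete time, and Theorem \ref{thm:main} shows that it loses at most a factor of two.

Comparison theorems for particular nonreversible samplers are given in \cite{andliv}. Gagnon and Maire \cite{gagmai} also obtain a factor of two, but in the opposite direction: they bound how much worse a lifted sampler can be than its reversible counterpart. The general limit on the gain from lifting is a square root \cite{clp}. It is not reached here because communication leaves the replicas' states unchanged, while exploration leaves the auxiliary variable unchanged and has no negative spectrum.

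The proof of Theorem \ref{thm:main} is related to known techniques for nonreversible chains. The heuristic of Section \ref{sec:perf} is a forward--backward martingale decomposition in the manner of Lyons and Zheng \cite{lyozhe}. Bounding a capacity by that of a reversible chain through a sector condition goes back to Gaudilli\`ere and Landim \cite{gaulan}. In our setting, \eqref{eq:energy} plays the role of a sector condition that holds for every scheme with the same constant.

The reflection scheme combines two older ideas. One is the exchange of states of similar energy \cite{kzw,bgp}, which keeps acceptance probabilities near one. The other is overrelaxation \cite{adler,neal}, applied here to the temperature.

Finally, our bounds complement estimates of the spectral gap for the usual swaps, such as \cite{wsh,son}. They also support the strategy of changing the annealing path \cite{paths}. By Theorem \ref{thm:barrier}, a new communication rule on a given linear path can gain no more than a constant factor over the rate $K/\Lambda^2$.

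\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:stat}]
The function $z$ is convex and continuous on $[0,1]$, and smooth on $(0,1)$. Write $f_\beta=e^{\beta V-z(\beta)}$, and define
\[
\Gamma(t,t')=\frac{z(t)+z(t')}2-z\Big(\frac{t+t'}2\Big)=-\log\int\sqrt{f_tf_{t'}}\,d\gamma.
\]
Let $q=4/5$ and $b=-\log q$. Put $t_0=0$, and let $t_i$ be the first $t\in(t_{i-1},1]$ with $\Gamma(t_{i-1},t)=b$, for as long as such a point exists. By uniform continuity this gives finitely many points $t_0<\dots<t_n$. Put $t_{n+1}=1$, so that $\Gamma(t_n,t_{n+1})\le b$.

\emph{Step 1: $\Lambda\le3(n+1)$.} Let $[t,t']$ be one of the $n+1$ intervals. On it, the chord of $z$ minus $z$ is concave and nonnegative, and is at most $b$ at the midpoint. It is therefore at most $2b$ throughout. Consequently $f_\beta\le q^{-2}\max\{f_t,f_{t'}\}$ for $\beta\in[t,t']$.

For each $x$, the map $\beta\mapsto f_\beta(x)$ is log-concave and hence unimodal. Thus
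\[
\int_t^{t'}|\partial_\beta f_\beta|\,d\beta\le2q^{-2}\max\{f_t,f_{t'}\}-f_t-f_{t'}.
\]
The total variation distance between $\mu_t$ and $\mu_{t'}$ is at most $(1-e^{-2\Gamma(t,t')})^{1/2}\le3/5$. Hence $\int\max\{f_t,f_{t'}\}\,d\gamma\le8/5$. By \eqref{eq:lambda},
\[
\int_t^{t'}\lambda(\beta)\,d\beta\le2\cdot\frac{25}{16}\cdot\frac85-2=3.
\]

\emph{Step 2: tail bounds.} For $1\le i\le n$, let $z_i$ be the affine function that agrees with $z$ at $t_{i-1}$ and $t_i$. Let $v_i$ be its slope, and let $\bar t_i$ be the midpoint of the interval. Then $z_i(\bar t_i)-z(\bar t_i)=b$. The mean slopes of $z$ on the two halves of the interval are therefore $v_i\mp2b/(t_i-t_{i-1})$. By convexity, $v_1<\dots<v_n$ and
\begin{equation}\label{eq:slopes}
(t_k-t_{k-1})\,|v_i-v_k|\ge2b\qquad\text{for }k\ne i.
\end{equation}

Let $\beta\le t_{i-1}$, and suppose that $[\beta,t_{i-1}]$ contains $e$ of the intervals $[t_{k-1},t_k]$. By \eqref{eq:slopes},
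\[
z(\beta)-z_i(\beta)=\int_\beta^{t_{i-1}}(v_i-z'(t))\,dt\ge2be.
\]
Markov's inequality then gives
\[
\mu_\beta(V>v_i)\le\int \exp\big[(\bar t_i-\beta)(V-v_i)\big]d\mu_\beta=\exp\big[-b-(z(\beta)-z_i(\beta))\big]\le q^{1+2e}.
\]
In the same way, if $\beta\ge t_i$ and $[t_i,\beta]$ contains $e$ of the intervals with $k\le n$, then $\mu_\beta(V\le v_i)\le q^{1+2e}$.

\emph{Step 3: the statistic.} Let $g=\sum_{i=1}^n1_{\{V>v_i\}}$. If $\beta\in[t_{k-1},t_k]$ with $1\le k\le n+1$, then Step 2 shows that
\[
\mu_\beta(g\ge k+l)\le q^{2l-1},\qquad\mu_\beta(g\le k-1-l)\le q^{2l-1},\qquad l\ge1.
\]
Therefore
\[
\Var_{\mu_\beta}(g)\le\int\big(g-k+\tfrac12\big)^2d\mu_\beta\le\frac14+\sum_{l\ge1}2l\cdot2q^{2l-1}=\frac14+\frac{4q}{(1-q^2)^2}<25.
\]
Also by Step 2, both $\int g\,d\mu_0$ and $n-\int g\,d\mu_1$ are at most $\sum_{l\ge1}q^{2l-1}=20/9$. With Step 1, this gives
\[
\int g\,d\mu_1-\int g\,d\mu_0\ge n-\frac{40}9\ge\frac\Lambda3-\frac{49}9\ge\frac{\Lambda-17}3.\qedhere
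\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:clt}]
Under $\mu_\beta^{\otimes d}$, the variable
\[
\xi_d=\frac{V_d-d\,m(\beta)}{\sqrt d\,s(\beta)}
\]
is a standardized sum of independent and identically distributed terms. For $\beta\in[0,1]$, the fourth moments of $V$ are bounded, and $s(\beta)$ is bounded away from $0$ and $\infty$. Hence $E\xi_d^4$ is bounded uniformly in $d$ and $\beta$. By the Berry--Esseen theorem, the distribution function of $\xi_d$ converges to $\Phi$ uniformly in its argument and in $\beta$.

Since $\psi'$ is Lipschitz and $\psi'(m(\beta))=1/s(\beta)$, Taylor's formula gives
\[
\big|g_d-\sqrt d\,\ell(\beta)-\xi_d\big|\le c\,\xi_d^2/\sqrt d,
\]
with $c$ independent of $d$ and $\beta$. The right side tends to zero in $L^2$ uniformly in $\beta$, and the three assertions follow.
\end{proof}

\begin{thebibliography}{99}

\bibitem{adler} S.~L. Adler, Over-relaxation method for the Monte Carlo evaluation of the partition function for multiquadratic actions, \emph{Phys. Rev. D} 23 (1981), 2901--2904.

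\bibitem{andliv} C. Andrieu and S. Livingstone, Peskun--Tierney ordering for Markovian Monte Carlo: beyond the reversible scenario, \emph{Ann. Statist.} 49 (2021), 1958--1981.

\bibitem{arr} Y.~F. Atchad\'e, G.~O. Roberts and J.~S. Rosenthal, Towards optimal scaling of Metropolis-coupled Markov chain Monte Carlo, \emph{Stat. Comput.} 21 (2011), 555--568.

\bibitem{bgp} M. Baragatti, A. Grimaud and D. Pommeret, Parallel tempering with equi-energy moves, \emph{Stat. Comput.} 23 (2013), 323--339.

\bibitem{bren} P. Brenner, C.~R. Sweet, D. VonHandorf and J.~A. Izaguirre, Accelerating the replica exchange method through an efficient all-pairs exchange, \emph{J. Chem. Phys.} 126 (2007), 074103.

\bibitem{clp} F. Chen, L. Lov\'asz and I. Pak, Lifting Markov chains to speed up mixing, \emph{Proc. 31st ACM Symposium on Theory of Computing} (1999), 275--281.

\bibitem{chod} J.~D. Chodera and M.~R. Shirts, Replica exchange and expanded ensemble simulations as Gibbs sampling, \emph{J. Chem. Phys.} 135 (2011), 194110.

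\bibitem{dhn} P. Diaconis, S. Holmes and R.~M. Neal, Analysis of a nonreversible Markov chain sampler, \emph{Ann. Appl. Probab.} 10 (2000), 726--752.

\bibitem{dlpd} P. Dupuis, Y. Liu, N. Plattner and J.~D. Doll, On the infinite swapping limit for parallel tempering, \emph{Multiscale Model. Simul.} 10 (2012), 986--1022.

\bibitem{dws} P. Dupuis, G.-J. Wu and M. Snarski, Infinite swapping using IID samples, arXiv:1811.01406.

\bibitem{gagmai} P. Gagnon and F. Maire, Theoretical guarantees for lifted samplers, preprint, 2024.

\bibitem{gaulan} A. Gaudilli\`ere and C. Landim, A Dirichlet principle for non reversible Markov chains and some recurrence theorems, \emph{Probab. Theory Related Fields} 158 (2014), 55--89.

\bibitem{geyer} C.~J. Geyer, Markov chain Monte Carlo maximum likelihood, \emph{Proc. 23rd Symposium on the Interface} (1991), 156--163.

\bibitem{huknem} K. Hukushima and K. Nemoto, Exchange Monte Carlo method and application to spin glass simulations, \emph{J. Phys. Soc. Japan} 65 (1996), 1604--1608.

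\bibitem{itoh} S.~G. Itoh and H. Okumura, Replica-permutation method with the Suwa--Todo algorithm beyond the replica-exchange method, \emph{J. Chem. Theory Comput.} 9 (2013), 570--581.

\bibitem{kzw} S.~C. Kou, Q. Zhou and W.~H. Wong, Equi-energy sampler with applications in statistical inference and statistical mechanics, \emph{Ann. Statist.} 34 (2006), 1581--1619.

\bibitem{ling} M. Lingenheil, R. Denschlag, G. Mathias and P. Tavan, Efficiency of exchange schemes in replica exchange, \emph{Chem. Phys. Lett.} 478 (2009), 80--84.

\bibitem{lyozhe} T.~J. Lyons and W. Zheng, A crossing estimate for the canonical process on a Dirichlet space and a tightness result, \emph{Ast\'erisque} 157--158 (1988), 249--271.

\bibitem{neal} R.~M. Neal, Suppressing random walks in Markov chain Monte Carlo using ordered overrelaxation, in \emph{Learning in Graphical Models}, Kluwer, 1998.

\bibitem{okabe} T. Okabe, M. Kawata, Y. Okamoto and M. Mikami, Replica-exchange Monte Carlo method for the isobaric--isothermal ensemble, \emph{Chem. Phys. Lett.} 335 (2001), 435--439.

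\bibitem{plat} N. Plattner, J.~D. Doll, P. Dupuis, H. Wang, Y. Liu and J.~E. Gubernatis, An infinite swapping approach to the rare-event sampling problem, \emph{J. Chem. Phys.} 135 (2011), 134111.

\bibitem{robros} G.~O. Roberts and J.~S. Rosenthal, Quantifying the speed-up from non-reversibility in MCMC tempering algorithms, preprint, 2025.

\bibitem{son} S. Son, Rapid convergence of tempering chains to multimodal Gibbs measures, arXiv:2604.04823.

\bibitem{sbdd} S. Syed, A. Bouchard-C\^ot\'e, G. Deligiannidis and A. Doucet, Non-reversible parallel tempering: a scalable highly parallel MCMC scheme, \emph{J. R. Stat. Soc. Ser. B} 84 (2022), 321--350.

\bibitem{paths} S. Syed, V. Romaniello, T. Campbell and A. Bouchard-C\^ot\'e, Parallel tempering on optimized paths, \emph{Proc. 38th International Conference on Machine Learning} (2021).

\bibitem{wsh} D.~B. Woodard, S.~C. Schmidler and M. Huber, Conditions for rapid mixing of parallel and simulated tempering on multimodal distributions, \emph{Ann. Appl. Probab.} 19 (2009), 617--640.

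\end{thebibliography}

\end{document}
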